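\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\trn}{|\!|\!|}

\begin{document}

\title[The Vlasov-Poisson-Landau system]{Analyticity and backward uniqueness for the Vlasov-Poisson-Landau system with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vlasov-Poisson-Landau system, Coulomb potential, backward uniqueness, analyticity in time, time-velocity weight}
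\subjclass[2020]{35Q20, 35Q83; 35A20, 35B60}

\begin{abstract}
We prove that a classical solution of arbitrary size to the Vlasov-Poisson-Landau system with Coulomb potential is real analytic jointly in time, position and velocity, provided that it is $O(e^{-\la|v|^5})$ at one instant. This includes initial data with bounded velocity support. Such a solution is determined, among all classical solutions, by its value at any later time. The same holds for all soft potentials with $5$ replaced by $2-\ga$, and for the Landau equation in the whole space, where we show that this exponent is optimal for the analytic estimate. For the Landau equation we also obtain backward uniqueness in a class of data containing the local Maxwellians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A plasma whose particles interact through a mean electric field and through small-angle Coulomb collisions is governed by the Vlasov-Poisson-Landau (VPL) system. Solutions of this system, and of the Landau equation without field, have been constructed globally near Maxwellians, see \cite{CLN,DYZ,G1,G2}, and for a short time for large data, see \cite{Fl,HST}. The collision operator is a diffusion in velocity, and it makes solutions of the Landau equation $C^\infty$ \cite{HS,HST}. We are concerned with two further properties of diffusions: real analyticity in all variables including time, and backward uniqueness, which means that distinct solutions cannot merge in finite time.

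For the spatially inhomogeneous Landau equation, analyticity in position and velocity was proved near equilibrium by Morimoto and Xu \cite{MX} for Maxwellian molecules and by Cao, Li and Xu \cite{CLX} for hard potentials. For soft potentials, Cao, Xu and Xu \cite{CXX1} obtained Gevrey regularity under a smallness condition. Analyticity in time was studied by Xu and Xu for the homogeneous equation with hard potentials \cite{XX1} and for the linear equation with soft potentials \cite{XX2}. Backward uniqueness is classical for parabolic equations \cite{LM}. For linear Kolmogorov operators it was proved by Wang and Zhang \cite{WZ} when the coefficients do not depend on position, and it was extended under analogous assumptions in \cite{CXX2}. This restriction excludes the equation for the difference of two inhomogeneous solutions of the Landau equation. To our knowledge, neither analyticity in time nor backward uniqueness has been obtained for the inhomogeneous problem with Coulomb potential, even for small data. Here we prove both without smallness, under a condition on the velocity tail.

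The system is
\begin{equation}\label{vpl}
\left\{\begin{aligned}
&\pa_tf+v\cdot\na_xf+\ka E[f]\cdot\na_vf=Q(f,f),\\
&E[f]=\na_x\phi,\qquad \Delta_x\phi=\varrho_f-\int_{\T^3}\varrho_f\,dx,\qquad \varrho_f=\int_{\R^3}f\,dv,
\end{aligned}\right.
\end{equation}
for $f=f(t,x,v)\geq0$ with $v\in\R^3$. The Landau operator is
\begin{gather*}
Q(g,h)=\na_v\cdot\int_{\R^3}\Phi(v-v_*)\{g(v_*)\na h(v)-h(v)\na g(v_*)\}\,dv_*,\\
\Phi(z)=|z|^{\ga}(|z|^2I-z\otimes z),\qquad -3\leq\ga<0,
\end{gather*}
and the Coulomb case is $\ga=-3$. Two settings are treated together:
\begin{itemize}
\item[(P)] $x\in\T^3=\R^3/\mathbb Z^3$, and $\ka$ is any real constant;
\item[(W)] $x\in\R^3$ and $\ka=0$, so that the Poisson equation is dropped.
\end{itemize}
Functions on $\T^3$ are regarded as periodic functions on $\R^3$.

Write $\vv=(1+|v|^2)^{1/2}$. A \emph{classical solution} on $[0,T]$ is a continuous function $f\geq0$ on $[0,T]\times\R^6$ which is smooth and solves \eqref{vpl} for $0<t\leq T$, and which satisfies:
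\begin{itemize}
\item[(C1)] $\vv^\ell f$ is bounded on $[0,T]\times\R^6$ for every $\ell$;
\item[(C2)] for every $t_0\in(0,T)$, each derivative of $f$ is bounded on $[t_0,T]\times\R^6$, and $\inf_{[t_0,T]\times\R^3}\varrho_f>0$.
\end{itemize}
For $\ka=0$, such solutions are provided by Henderson, Snelson and Tarfulea \cite[Theorems 1.1, 1.3 and 1.4]{HST}, in the following form. Let $f_0\geq0$, and let $e^{\la\vv^2}f_0$ belong to the uniformly local space $H^4_{\rm ul}(\R^6)$ for some $\la>0$. Suppose there are $R,r,\de>0$ such that, for every $x$, one has $f_0\geq\de$ on some $B_r(x')\times B_r(v')$ with $|x-x'|,|v'|<R$. This holds for every nonzero periodic $f_0$. Then there is a classical solution with datum $f_0$ on some interval $[0,T]$. We use this result only in Theorem \ref{thm.sharp}; the other theorems concern any given classical solution.

Throughout, we set
\[
\beta=2-\ga\in(2,5].
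\]
We say that $f$ has a \emph{thin tail} at time $t$ if, for some $M,\la>0$,
\begin{equation}\label{thin}
f(t,x,v)\leq Me^{-\la\vv^{\beta}}\quad\text{on }\R^6.
\end{equation}
Bounded data with bounded velocity support have thin tails. For $\ka=0$, no larger exponent is possible at positive times, by the lower bound in \cite[Theorem 1.3]{HST}. Our results are the following.

\begin{theorem}\label{thm.an}
Let $-3\leq\ga<0$, and let $f$ be a classical solution on $[0,T]$ in the setting {\rm(P)} or {\rm(W)}. Assume that $f$ has a thin tail at some time in $[0,T]$. Then for every $t_0\in(0,T)$ there are $C,\la>0$ such that
\begin{equation}\label{an}
|\pa_{t,x,v}^\nu f(t,x,v)|\leq C^{|\nu|+1}|\nu|!\,e^{-\la\vv^{\beta}}\quad\text{on }[t_0,T]\times\R^6
\end{equation}
for all $\nu\in\mathbb N^7$. In particular, $f$ is real analytic on $(0,T]\times\R^6$.
\end{theorem}

\begin{theorem}\label{thm.bu}
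Let $-3\leq\ga<0$, in the setting {\rm(P)} or {\rm(W)}.

{\rm(i)} Let $f_1,f_2$ be classical solutions on $[0,T]$, and let $f_1$ have a thin tail at some time. If $f_1(t_1)=f_2(t_1)$ for some $t_1\in(0,T]$, then $f_1=f_2$ on $[0,T]$.

{\rm(ii)} Let $\mathcal F$ be a family of classical solutions on $[0,T]$ which satisfy {\rm(C1)}, {\rm(C2)}, and \eqref{thin} at $t=0$, with common constants. For $0<t_0<t_1<T$ there are $C,\theta>0$ such that
\[
\|f_1(t_0)-f_2(t_0)\|_{L^\infty}\leq C\|f_1(t_1)-f_2(t_1)\|_{L^\infty}^\theta\quad\text{for all }f_1,f_2\in\mathcal F.
\]
\end{theorem}

No exponential decay of $f_2$ is assumed in (i). The next theorem allows Maxwellian tails, in exchange for regularity of the datum under dilations of $v$. It does not require analyticity in $x$.

\begin{theorem}\label{thm.max}
Let $-3\leq\ga<0$ and $\ka=0$. Consider the classical solutions on $[0,T]$ for which {\rm(C2)} holds also with $t_0=0$, and whose data satisfy, for some $A,\la>0$,
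\begin{equation}\label{dil}
|\pa_x^\alpha(v\cdot\na_v)^nf_0|\leq A^{n+1}n!\,e^{-\la\vv^2},\qquad |\alpha|\leq2,\ n\geq0.
\end{equation}
All polynomial velocity moments of such a solution are real analytic in $t\in(0,T]$ for each $x$. Two such solutions which agree at time $T$ agree on $[0,T]$.
\end{theorem}

Condition \eqref{dil} holds for finite sums of local Maxwellians whose densities, velocities and temperatures are bounded with all derivatives, the temperatures being bounded away from zero. This follows from Cauchy's estimate for $\eps\mapsto\pa_x^\alpha f_0(x,e^\eps v)$ on the complex disc $|\eps|\leq1/2$. In particular, a solution as in Theorem \ref{thm.max} cannot reach a global Maxwellian in finite time unless it starts there.

\begin{theorem}\label{thm.sharp}
Let $-3\leq\ga<0$ and $2\leq q<2-\ga$. In the setting {\rm(W)} there is a classical solution $f$ on some $[0,T]$ with the following properties. Its datum is smooth, and every derivative of the datum is $O(e^{-\vv^q})$. There is no interval $I\subset(0,T]$ of positive length and no $A>0$ for which
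\begin{equation}\label{fail}
\sup_{I\times\R^6}|\pa_t^kf|\leq A^{k+1}k!\quad\text{for all }k\geq0.
\end{equation}
\end{theorem}

Thus the exponent $2-\ga$ in the hypothesis of Theorem \ref{thm.an} cannot be lowered in the setting (W). Theorem \ref{thm.sharp} concerns the analytic estimate only. We do not decide whether backward uniqueness holds for all solutions with a Gaussian upper bound.

Let us describe the method. Logarithmic convexity does not apply directly, because the commutator of $v\cdot\na_x$ with the diffusion contains $\na_x\cdot\na_v$. We use instead the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}, in which derivatives of a solution are read off from its dependence on a parameter in a change of variables. The change of time must leave the datum untouched, so it cannot be linear. To preserve the transport operator, it must be accompanied by a time-dependent dilation of $v$. For the $x$ and $v$ derivatives we add an accelerated Galilean transformation, whose generator is of the type used in \cite{ChLX}. These changes create a term $v\cdot\na_v$ in the equation. The radial diffusion coefficient has size $\vv^\ga$, and
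\[
|v|\,|\na_vh|\,|k|\leq\vv^{\ga}|\na_vh|^2+\vv^{2-\ga}k^2,
\]
so we need a damping of size $\vv^{2-\ga}$. It is supplied by the weight
\begin{equation}\label{weight}
w(t,v)=\exp\Big\{\frac{\la\vv^p}{1+t}\Big\}
\end{equation}
with $p=2-\ga$. Weights of this kind with $p=2$ were used by Duan, Yang and Zhao \cite{DYZ} to absorb velocity growth in the VPL system; see also \cite{HST}. The weight gains $\la\vv^p$, while its commutator with the diffusion costs $\la^2\vv^{2p-2+\ga}$. Hence $p=2-\ga$ is both the smallest exponent that we need and the largest that we can afford.

Section \ref{sec2} contains bounds on the coefficients and on the tails. Section \ref{sec3} contains the weighted estimates. Theorems \ref{thm.an}--\ref{thm.max} are proved in Section \ref{sec4}, and Theorem \ref{thm.sharp} in Section \ref{sec5}.

\medskip
\noindent{\bf Notations.} The letters $C$ and $c_0$ stand for positive constants that may change from line to line. In estimates involving an arbitrary order $n$, they do not depend on $n$. A gradient without subscript is taken in $v$. We write
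\[
\CT=\pa_t+v\cdot\na_x,\qquad B(g,h)=Q(g,h)-\ka E[g]\cdot\na h,
\]
so that \eqref{vpl} reads $\CT f=B(f,f)$. For $\xi\in\R^3$ we set
\[
|\xi|_v^2=\vv^\ga\big(|\xi|^2+|v\times\xi|^2\big).
\]

\section{Preliminary}\label{sec2}

Since $\na\cdot\Phi(z)=-2|z|^\ga z$, we have
\begin{equation}\label{Q}
Q(g,h)=\na\cdot\big(a[g]\na h-b[g]h\big)=a[g]:\na^2h+c[g]h,
\end{equation}
where $a[g]=\Phi*g$, $b[g]=\na\cdot a[g]=-2(|z|^\ga z)*g$ and $c[g]=-\na\cdot b[g]$. Thus $c[g]=2(\ga+3)|z|^\ga*g$ if $\ga>-3$, and $c[g]=8\pi g$ if $\ga=-3$. Bounds like those in the first lemma are standard, cf.\ \cite{G1,HST}. We prove them in the form that we need.

\begin{lemma}\label{lem.coef}
{\rm(i)} Let $g=g(v)$ and $N=\|\vv^7g\|_{L^2}$. Then
\begin{equation}\label{a.up}
|a[g]\xi\cdot\eta|\leq CN|\xi|_v|\eta|_v,
\end{equation}
and $b[g]=b_1+b_2$ with $|b_1|\leq CN\vv^{\ga+1}$ and $\|\vv^7b_2\|_{L^3}\leq CN$.

{\rm(ii)} If $0\leq g\leq M\vv^{-9}$, then $|b[g]|\leq CM\vv^{\ga+1}$ and $0\leq c[g]\leq CM$. If also $\int g\,dv\geq\varrho_0>0$, then
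\begin{equation}\label{a.low}
a[g]\xi\cdot\xi\geq c_0|\xi|_v^2,
\end{equation}
where $c_0$ depends only on $\ga,M,\varrho_0$.
\end{lemma}

\begin{proof}
Put $z=v-v_*$, so that $\Phi(z)\xi\cdot\xi=|z|^\ga|z\times\xi|^2$.

(i) By the Cauchy-Schwarz inequality it suffices to prove \eqref{a.up} for $g\geq0$ and $\eta=\xi$. For $|z|\leq1$ we have $\Phi(z)\xi\cdot\xi\leq|z|^{-1}|\xi|^2$, and $\langle v_*\rangle$ is comparable to $\vv$. Since $|z|^{-1}$ is locally square integrable, this region contributes at most $CN\vv^{-7}|\xi|^2$. For $|z|\geq1$ we use
\[
|z|^\ga\leq C\vv^\ga\langle v_*\rangle^3,\qquad |z\times\xi|^2\leq2|v\times\xi|^2+2|v_*|^2|\xi|^2,
\]
together with $\int\langle v_*\rangle^5|g|\,dv_*\leq CN$. This gives \eqref{a.up}.

Let $b_1$ and $b_2$ be the contributions of $|z|\geq1$ and $|z|<1$ to $b[g]$. In the first region $|z|^{\ga+1}\leq C\vv^{\ga+1}\langle v_*\rangle^2$, which bounds $b_1$. Moreover,
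\[
\vv^7|b_2|\leq C\big(|z|^{-2}\mathbf 1_{|z|<1}\big)*\big(\vv^7|g|\big).
\]
The first factor is in $L^{6/5}$, and Young's inequality bounds $b_2$.

(ii) The upper bounds follow from the same splitting. For \eqref{a.low}, let $\xi\neq0$. Choose $R$ with $\int_{|v|>R}M\vv^{-9}dv\leq\varrho_0/2$, and then $r>0$ with $2\pi Rr^2M\leq\varrho_0/4$. The set of $v_*\in B_R$ at distance at least $r$ from the line $v+\R\xi$ carries $g$-mass at least $\varrho_0/4$. On this set,
\[
|z\times\xi|\geq r|\xi|,\qquad |v\times\xi|\leq(1+R/r)|z\times\xi|,\qquad |z|^\ga\geq(1+R)^\ga\vv^\ga.
\]
Integration over it gives \eqref{a.low}.
\end{proof}

In the rest of this section $f$ is a classical solution on $[0,T]$, and $a,b,c,E$ are its coefficients. By (C1) and Lemma \ref{lem.coef}, on $[0,T]\times\R^6$ we have
\begin{equation}\label{coef}
\begin{gathered}
0\leq a\leq C\vv^{\ga+2}I,\qquad av\cdot v\leq C\vv^\ga|v|^2,\\
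|b|\leq C\vv^{\ga+1},\qquad |c|+|\ka E|\leq C.
\end{gathered}
\end{equation}
The equation reads $\CP f=0$, where
\[
\CP=\CT+\ka E\cdot\na-a:\na^2-c.
\]

\begin{lemma}\label{lem.comp}
Let $0\leq t_0<T$.

{\rm(i)} If $W\geq0$ is smooth on $[t_0,T]\times\R^6$, $\CP W\geq0$ and $f(t_0)\leq W(t_0)$, then $f\leq W$ on $[t_0,T]\times\R^6$.

{\rm(ii)} Let $2\leq p\leq\beta$ and $0<\la\leq1$. If $K$ is large enough, then
\[
W=\exp\big\{K(t-t_0)-\la e^{-K(t-t_0)}\vv^p\big\}
\]
satisfies $\CP W\geq0$ for $t\geq t_0$.
\end{lemma}

\begin{proof}
(i) By \eqref{coef}, $Z=e^{K't}(1+|x|^2+|v|^2)$ satisfies $\CP Z>0$ for large $K'$. For $\eps>0$, the function $U=W+\eps Z-f$ is positive at $t=t_0$ and tends to $+\infty$ as $|x|+|v|\to\infty$, uniformly in $t$. At a first zero of $U$ we would have $\CP U\leq0$, which is impossible. Now let $\eps\to0$.

(ii) Put $\ell=\la e^{-K(t-t_0)}\leq1$. Since $\vv^p$ is convex, \eqref{coef} gives
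\[
W^{-1}\CP W\geq K+K\ell\vv^p-C\ell\vv^{p-1}-C\ell^2\vv^{2p-2+\ga}-C.
\]
As $2p-2+\ga\leq p$, the right side is nonnegative for large $K$.
\end{proof}

An upper bound of the type (ii) with $p=\beta$ appears in \cite{HST}. The next lemma says that fast particles stay fast. It will carry tail bounds backward in time.

\begin{lemma}\label{lem.fast}
Let $0<\de\leq1/2$. There are $V_0,C>0$ such that, if $0\leq t_0<t_1\leq T$, $x_0\in\R^3$ and $V=|v_0|\geq V_0$, then
\[
\iint_{B_1(x_0,v_0)}f(t_0)\,dxdv\leq CV^6\max_{G}f(t_1),
\]
where $G=\{(x,v):|v-v_0|\leq\de V,\ |x-x_0-(t_1-t_0)v_0|\leq\de V\}$.
\end{lemma}

\begin{proof}
Put $s=t-t_0$, $L=\de V(1+T)^{-3/2}$, and
\[
\omega=1+s-L^{-2}\big(|x-x_0-sv|^2+|v-v_0|^2\big),\qquad \psi=\omega_+^3.
\]
On the support of $\psi$ we have $|v-v_0|\leq\de V$ and $|x-x_0-sv_0|\leq\de V$. There, moreover, $\CT\omega=1$, $|\na\omega|\leq CV^{-1}$ and $|\na^2\omega|\leq CV^{-2}$. By \eqref{Q}, \eqref{coef} and the convexity of $r\mapsto r_+^3$,
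\begin{align*}
\frac d{dt}\iint f\psi\,dxdv&=\iint f\big\{\CT\psi+(\ka E+2b)\cdot\na\psi+a:\na^2\psi\big\}\,dxdv\\
&\geq3\iint f\omega_+^2\big(1-CV^{-1}-CV^\ga\big)\,dxdv.
\end{align*}
This is nonnegative for large $V$, because $\ga<0$. Finally, $\psi(t_0)\geq1/8$ on $B_1(x_0,v_0)$ if $L\geq2$, while $\psi(t_1)\leq(1+T)^3\mathbf 1_G$.
\end{proof}

We shall use the interpolation inequality
\begin{equation}\label{interp}
\|u\|_{C^k}\leq C_k\|u\|_{C^0}^{1/2}\|u\|_{C^{2k}}^{1/2}
\end{equation}
on translates of a fixed box. We shall also use the following fact. If $u$ is bounded and Lipschitz on $\R^6$, with both constants at most $\Lambda$, then
\begin{equation}\label{lip}
|u(x_0,v_0)|^{6+j}\leq C_\Lambda\iint_{B_1(x_0,v_0)}|u|^j\,dxdv,\qquad j=1,2.
\end{equation}
Indeed, $|u|\geq|u(x_0,v_0)|/2$ on the ball of radius $|u(x_0,v_0)|/(2\Lambda)$ about $(x_0,v_0)$.

\begin{lemma}\label{lem.tail}
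Suppose that $f$ has a thin tail at some time in $[0,T]$, and let $t_0\in(0,T)$. Then there is $\la_1>0$ such that $|\pa^\nu f|\leq C_\nu e^{-\la_1\vv^\beta}$ on $[t_0,T]\times\R^6$ for every $\nu\in\mathbb N^7$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.comp}, a thin tail at one time gives \eqref{thin} with uniform constants at all later times, in particular at time $T$. Apply Lemma \ref{lem.fast} with $\de=1/2$ and $t_1=T$, and then \eqref{lip}. For large $|v_0|$ we get
\[
f(t_0,x_0,v_0)^7\leq C|v_0|^6e^{-c_0|v_0|^\beta}.
\]
So $f$ has a thin tail at $t_0$, and therefore uniformly on $[t_0,T]$. The bounds on the derivatives follow from (C2) and \eqref{interp}, applied on the products of $[t_0,T]$ with unit cubes of $\R^6$.
\end{proof}

The last lemma of this section is classical.

\begin{lemma}\label{lem.two}
Let $J\subset I$ be compact intervals of positive length, and let $A>0$. There are $C,\theta>0$ such that $\sup_I|u|\leq C(\sup_J|u|)^\theta$ whenever $|u^{(k)}|\leq A^{k+1}k!$ on $I$ for all $k\geq0$.
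\end{lemma}

\begin{proof}
The function $u$ extends holomorphically to the complex neighborhood $U$ of $I$ of radius $1/(2A)$, and $|u|\leq2A$ there. Apply the two-constants theorem in $U\setminus J$. The harmonic measure of $J$ has a positive lower bound on $I\setminus J$.
\end{proof}

\section{Basic Lemmas}\label{sec3}

In this section we assume that
\begin{equation}\label{p}
\text{either}\quad p=\beta,\qquad\text{or}\quad p=2\ \text{ and }\ \ka=0.
\end{equation}
Fix $T,\la_1>0$. A smooth function on $[0,T]\times\R^6$, periodic in $x$ in the setting (P), is called \emph{admissible} if each of its derivatives is bounded by $C\vv^Ne^{-\la_1\vv^p}$. Here $C$ and $N$ may depend on the derivative.

Let $w$ be the weight \eqref{weight}, with $0<\la\leq\min\{1,\la_1/2\}$. Since $\na w$ is parallel to $v$ and $2p-2+\ga\leq p$,
\begin{equation}\label{gradw}
|\na\log w|\leq5\vv^{p-1},\qquad |\na\log w|_v^2\leq\frac{25\la^2}{(1+t)^2}\vv^p.
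\end{equation}
At a fixed time, define the following norms of functions of $v$:
\begin{gather*}
|g|_H^2=\int w^2g^2\,dv,\qquad |g|_D^2=\int w^2\big\{|\na g|_v^2+\vv^pg^2\big\}\,dv,\\
|S|_*=\sup\Big\{\int w^2Sk\,dv:\ k\in C_c^\infty(\R^3),\ |k|_D\leq1\Big\}.
\end{gather*}
For $z\in\R^3$ let $\varphi_z(x)=e^{-\langle x-z\rangle}$. For $X\in\{H,D,*\}$ put
\[
\|g\|_{X,z}^2=\sum_{|\alpha|\leq2}\int_{\R^3}\varphi_z^2\,|\pa_x^\alpha g|_X^2\,dx,\qquad \|g\|_H=\sup_z\|g\|_{H,z}.
\]
The norms for solutions and for source terms are, respectively,
\[
\trn g\trn=\sup_{0\leq t\leq T}\|g(t)\|_H+\sup_z\Big(\int_0^T\|g\|_{D,z}^2\,dt\Big)^{1/2},\qquad
[S]=\sup_z\Big(\int_0^T\|S\|_{*,z}^2\,dt\Big)^{1/2}.
\]
They are finite on admissible functions. Constants may depend on $\la$ and $T$ unless we say otherwise.

\begin{lemma}\label{lem.bil}
Let $g,h$ be admissible. At each $(t,x)$,
\begin{equation}\label{bil.v}
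|Q(g,h)|_*\leq C|g|_H|h|_D,
\end{equation}
and, if $p=\beta$,
\begin{equation}\label{drift}
\sum_{i=1}^3|\pa_{v_i}h|_*+|v\cdot\na h|_*\leq C|h|_D.
\end{equation}
At each $t$, and for all $z$,
\begin{equation}\label{bil.x}
\|Q(g,h)\|_{*,z}+\|\ka E[g]\cdot\na h\|_{*,z}\leq C\|g\|_H\|h\|_{D,z}.
\end{equation}
In particular, $[Q(g,h)]+[\ka E[g]\cdot\na h]\leq C\trn g\trn\,\trn h\trn$.
\end{lemma}

\begin{proof}
Let $k\in C_c^\infty(\R^3)$ and $Y=w^{-2}\na(w^2k)$. By \eqref{gradw}, $\int w^2|Y|_v^2\,dv\leq C|k|_D^2$. By \eqref{Q},
\[
\int w^2Q(g,h)k\,dv=-\int w^2\big(a[g]\na h-b_1h-b_2h\big)\cdot Y\,dv.
\]
We apply Lemma \ref{lem.coef}(i), in which $N\leq C|g|_H$. The term with $a[g]$ is bounded by \eqref{a.up}. For the term with $b_1$, use
\[
\vv^{\ga+1}|Y|\leq\vv^{1+\ga/2}|Y|_v\leq\vv^{p/2}|Y|_v.
\]
The term with $b_2$ is at most
\[
\|\vv^7b_2\|_{L^3}\,\|\vv^{-5}wh\|_{L^6}\,\|\vv^{-2}wY\|_{L^2}\leq C|g|_H|h|_D|k|_D.
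\]
Here we used $H^1(\R^3)\subset L^6(\R^3)$ and $\|\vv^{-5}wh\|_{H^1}\leq C|h|_D$, which follows from \eqref{gradw} and $p\leq5$. This proves \eqref{bil.v}.

Estimate \eqref{drift} follows from the Cauchy-Schwarz inequality and
\[
\vv|\na h|\,|k|\leq|\na h|_v\,\vv^{1-\ga/2}|k|=|\na h|_v\,\vv^{\beta/2}|k|.
\]

Let $K\subset\R^3_x$ be a unit cube, and let $|\alpha_1|+|\alpha_2|\leq2$. The embeddings $H^2(K)\subset L^\infty(K)$ and $H^1(K)\subset L^4(K)$ hold for functions with values in any Hilbert space, with the same constants. Hence
\[
\int_K|\pa_x^{\alpha_1}g|_H^2|\pa_x^{\alpha_2}h|_D^2\,dx\leq C\|g\|_H^2\sum_{|\alpha|\leq2}\int_K|\pa_x^\alpha h|_D^2\,dx.
\]
Also $\sup_K\varphi_z\leq C\inf_K\varphi_z$. The Leibniz rule, \eqref{bil.v} and summation over a partition into unit cubes give the bound for $Q$ in \eqref{bil.x}. If $\ka\neq0$, we are in the setting (P) and $p=\beta$. The same argument then applies to the field term, by \eqref{drift} and
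\[
\|E[g]\|_{H^2(\T^3)}\leq C\|\varrho_g\|_{H^2(\T^3)}\leq C\|g\|_H.\qedhere
\]
\end{proof}

Next we estimate the linearized operator. The background need not be small, and it need not be a solution.

\begin{lemma}\label{lem.lin}
Let $f\geq0$ be admissible with $\inf\varrho_f>0$, and set
\[
\CL g=\CT g-B(f,g)-B(g,f).
\]
There is $\la_*>0$ such that, for each $\la\in(0,\la_*]$ and all admissible $g$,
\begin{equation}\label{lin}
\trn g\trn\leq C\big(\|g(0)\|_H+[\CL g]\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b,c,E$ be the coefficients of $f$. They satisfy \eqref{a.up}, \eqref{a.low} and \eqref{coef}. For admissible $h$, put $S=\CT h-B(f,h)$. Multiply by $\varphi_z^2w^2h$ and integrate by parts over $\R^6$:
\begin{multline*}
\frac12\frac d{dt}\iint\varphi_z^2w^2h^2+\iint\varphi_z^2w^2\Big\{a\na h\cdot\na h+\frac{\la\vv^p}{(1+t)^2}h^2\Big\}\\
=\iint\varphi_z^2w^2\big\{Sh-2h\,a\na h\cdot\na\log w+Rh^2\big\},
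\end{multline*}
where
\[
R=v\cdot\na_x\log\varphi_z+(\ka E+b)\cdot\na\log w+\tfrac12c.
\]
By \eqref{a.up} and \eqref{gradw}, there is $C_1$ independent of $\la$ such that
\[
|2h\,a\na h\cdot\na\log w|\leq\frac12a\na h\cdot\na h+\frac{C_1\la^2\vv^p}{(1+t)^2}h^2.
\]
Take $\la_*=\min\{1,\la_1/2,1/(2C_1)\}$. Then this term uses at most half of the dissipation on the left. Next, $|R|\leq C(\vv^{p-1}+\vv^{p+\ga})$. Since $\ga<0$, we have $|R|\leq\eta\vv^p+C_\eta$ for every $\eta>0$. Using \eqref{a.low} and $|\int w^2Sh\,dv|\leq|S|_*|h|_D$, we obtain
\begin{equation}\label{L2}
\frac d{dt}\int\varphi_z^2|h|_H^2\,dx+c_0\int\varphi_z^2|h|_D^2\,dx\leq C\int\varphi_z^2\big(|h|_H^2+|S|_*^2\big)\,dx.
\end{equation}

Apply \eqref{L2} to $h=\pa_x^\alpha g$ with $|\alpha|\leq2$. In this case
\[
S=\pa_x^\alpha\CL g+\pa_x^\alpha B(g,f)+\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}B(\pa_x^{\alpha-\alpha'}f,\pa_x^{\alpha'}g).
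\]
By \eqref{bil.x}, $\|B(g,f)\|_{*,z}\leq C\|g\|_H$. The $x$-derivatives of $f$ are bounded in $|\cdot|_H$, and those of $\ka E$ are bounded. So \eqref{bil.v} and \eqref{drift} bound the last sum in $|\cdot|_*$ by $C\sum_{\alpha'<\alpha}|\pa_x^{\alpha'}g|_D$. Multiply the inequality for $\alpha$ by $\eta^{|\alpha|}$ and add. For a small fixed $\eta$, these sums are absorbed by the dissipation of lower order. After integration in time,
\[
\|g(t)\|_{H,z}^2+\int_0^t\|g\|_{D,z}^2\,ds\leq C\Big(\|g(0)\|_H^2+[\CL g]^2+\int_0^t\|g(s)\|_H^2\,ds\Big).
\]
Take the supremum over $z$ and apply Gronwall's inequality.
\end{proof}

The following lemma contains the estimates of all orders. Identities between formal series are understood coefficient by coefficient.

\begin{lemma}\label{lem.series}
Let $f$ and $\la$ be as in Lemma \ref{lem.lin}. Let $F=\sum_{n\geq0}\eps^ng_n$ be a formal series with admissible coefficients and $g_0=f$. Suppose that
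\begin{equation}\label{F}
\CT F=\mu_1Q(F,F)-\mu_2\ka E[F]\cdot\na F+(\mu_3+\mu_4v)\cdot\na F,
\end{equation}
where $\mu_i=\sum_{j\geq0}\eps^j\mu_{i,j}(t)$, the series $\mu_3$ is vector valued, and
\[
\mu_{1,0}=\mu_{2,0}=1,\qquad \mu_{3,0}=0,\qquad\mu_{4,0}=0.
\]
If $p=2$, suppose also that $\mu_3=0$ and $\mu_4=0$. Assume that, for some $A>0$,
\[
\max_i\sup_t|\mu_{i,j}(t)|\leq A^j,\qquad\|g_j(0)\|_H\leq A^j\qquad(j\geq1).
\]
Then $\trn g_n\trn\leq C^{n+1}$ for all $n$. The constant depends only on $A$, $\trn f\trn$, and the constants in Lemmas \ref{lem.bil} and \ref{lem.lin}.
\end{lemma}

\begin{proof}
For $n\geq1$, the coefficient of $\eps^n$ in \eqref{F} gives
\begin{align*}
\CL g_n={}&\sum_{\substack{j+k+l=n\\k,l<n}}\big\{\mu_{1,j}Q(g_k,g_l)-\mu_{2,j}\ka E[g_k]\cdot\na g_l\big\}\\
&+\sum_{j=1}^n(\mu_{3,j}+\mu_{4,j}v)\cdot\na g_{n-j}.
\end{align*}
Put $N_n=\trn g_n\trn$. By Lemmas \ref{lem.bil} and \ref{lem.lin}, there is $C_0$ independent of $n$ such that
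\begin{equation}\label{rec}
N_n\leq C_0\Big(A^n+\sum_{j=1}^nA^jN_{n-j}+\sum_{\substack{j+k+l=n\\k,l<n}}A^jN_kN_l\Big).
\end{equation}
Let $0<r\leq1/(2A)$, so that $\sum_{j\geq1}(Ar)^j\leq2Ar$. Set $P_0=0$ and $P_n=\sum_{k=1}^nN_kr^k$. In the last sum of \eqref{rec}, the terms with $j=0$ have $k,l\geq1$. Hence \eqref{rec}, used at the orders $1,\dots,n$, yields
\[
P_n\leq C_0P_{n-1}^2+2C_0Ar\,(1+N_0+P_{n-1})^2.
\]
Put $\de=1/(2C_0)$, and fix $r$ so small that $2C_0Ar(1+N_0+\de)^2\leq\de/2$. By induction, $P_n\leq\de$ for all $n$. Therefore $N_n\leq\de r^{-n}$ for $n\geq1$.
\end{proof}

\section{Analyticity and backward uniqueness}\label{sec4}

\noindent{\bf Proof of Theorem \ref{thm.an}.} We move the origin of time to $t_0/2$ and again call the final time $T$. By Lemma \ref{lem.tail} and (C2), $f$ is then admissible with $p=\beta$, and $\inf\varrho_f>0$. Fix $\la$ as in Lemma \ref{lem.lin}. We have to prove \eqref{an} on $[\sigma,T]$, where $\sigma=t_0/2$. There are three steps.

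\medskip
\noindent{\bf Step 1.} We first embed $f$ in a family of solutions of nearby equations. Fix a smooth function $\chi$ with $\chi=0$ on $[0,\sigma/2]$ and $\chi=1$ on $[\sigma,T]$. Let $t_*\in[\sigma,T]$, and let $e=(\tau,y,\eta)\in\R\times\R^3\times\R^3$ with $|e|\leq1$. Put
\[
\zeta(t)=\chi(t)\{y+(t-t_*)\eta\},\qquad m(t)=1+\eps\tau\chi'(t).
\]
For real $\eps$, define $F=f(\tilde t,\tilde x,\tilde v)$ as a function of $(\eps,t,x,v)$, where
\begin{equation}\label{change}
\tilde t=t+\eps\tau\chi(t),\qquad\tilde x=x+\eps\zeta(t),\qquad\tilde v=\frac{v+\eps\zeta'(t)}{m(t)}.
\end{equation}
For any $T'<T$, this is well defined on $0\leq t\leq T'$ when $|\eps|$ is small.

The chain rule gives
\[
\CT F=m\,(\CT f)(\tilde t,\tilde x,\tilde v)+\Big\{\eps\zeta''-\frac{m'}m(v+\eps\zeta')\Big\}\cdot\na F.
\]
No term involving $\na_xF$ is left over. By translation invariance and the homogeneity of $\Phi$,
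\[
Q(F,F)=m^{\ga+3}Q(f,f)(\tilde t,\tilde x,\tilde v),\qquad \na F=m^{-1}(\na f)(\tilde t,\tilde x,\tilde v).
\]
In the setting (P) we also have $E[F]=m^3E[f](\tilde t,\tilde x)$. Hence $F$ solves \eqref{F} with
\begin{equation}\label{mu}
\mu_1=m^{-\ga-2},\qquad\mu_2=m^{-1},\qquad\mu_4=-\frac{\eps\tau\chi''}m,\qquad\mu_3=\eps\zeta''+\eps\mu_4\zeta'.
\end{equation}

\medskip
\noindent{\bf Step 2.} Set $g_n=\frac1{n!}\pa_\eps^nF|_{\eps=0}$. Each $g_n$ is a finite sum of derivatives of $f$, multiplied by polynomials in $v$ whose coefficients are smooth in $t$. So $g_n$ is defined on all of $[0,T]$ and is admissible. Moreover $g_0=f$, and $g_n(0)=0$ for $n\geq1$.

All derivatives of $F$ decay rapidly in $v$, uniformly for small $\eps$. We may therefore differentiate \eqref{F} in $\eps$ any number of times. It follows that the formal series $\sum\eps^ng_n$ satisfies \eqref{F} for $t<T$, and by continuity for $t=T$.

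The functions \eqref{mu} are holomorphic and bounded in a complex disc about $\eps=0$, uniformly in $t$, $t_*$ and $e$. At $\eps=0$ they take the values required in Lemma \ref{lem.series}. By Cauchy's estimate, that lemma applies with a constant $A$ independent of $t_*$ and $e$. Thus $\trn g_n\trn\leq C^{n+1}$.

At $t=t_*$ we have $F=f(t_*+\eps\tau,x+\eps y,v+\eps\eta)$. So $n!\,g_n(t_*)=\pa_e^nf(t_*)$, where $\pa_e=\tau\pa_t+y\cdot\na_x+\eta\cdot\na_v$; for $t_*=T$ this follows by continuity. We conclude that
\begin{equation}\label{dir}
\|\pa_e^nf(t_*)\|_H\leq C^{n+1}n!\qquad(n\geq0,\ |e|\leq1,\ \sigma\leq t_*\leq T).
\end{equation}

\medskip
\noindent{\bf Step 3.} For unit vectors $e_1,\dots,e_n\in\R^7$, the polarization identity reads
\[
\pa_{e_1}\cdots\pa_{e_n}=\frac1{2^nn!}\sum_{s_1,\dots,s_n=\pm1}s_1\cdots s_n\,\pa^n_{s_1e_1+\dots+s_ne_n}.
\]
The vectors on the right have length at most $n$. So \eqref{dir} gives, for $|\nu|=n$,
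\[
\|\pa^\nu f(t_*)\|_H\leq C^{n+1}n^n\leq C^{n+1}3^nn!.
\]
Apply the embedding $H^4\subset L^\infty$ on the unit ball of $\R^6$ centered at $(x,v)$. On that ball $w\geq e^{c_0\vv^\beta}$, and we have $(n+4)!\leq C2^nn!$. This proves \eqref{an}. \qed

\medskip
The constants in this proof depend on $f$ only through the bounds in (C1), (C2) and \eqref{thin}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm.bu}.} (i) By Lemma \ref{lem.tail}, $f_1$ has a thin tail at time $t_1$, and hence so does $f_2$. Theorem \ref{thm.an} therefore applies to both. Differentiating the equation gives
\begin{equation}\label{jets}
\pa_t^{k+1}f=-v\cdot\na_x\pa_t^kf+\sum_{j=0}^k\binom kjB(\pa_t^jf,\pa_t^{k-j}f).
\end{equation}
By induction, $\pa_t^kf_1(t_1)=\pa_t^kf_2(t_1)$ for all $k$. For fixed $(x,v)$, the function $f_1-f_2$ is analytic in $t\in(0,T]$, including at the endpoint $T$, by \eqref{an}. It vanishes to infinite order at $t_1$, so it vanishes identically. Equality at $t=0$ follows by continuity.

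(ii) Put $u=f_1-f_2$ and $\eps=\|u(t_1)\|_{L^\infty}$. Lemma \ref{lem.tail} and \eqref{an} hold uniformly over $\mathcal F$. In particular, $|u(t_1)|\leq C\eps^{1/2}e^{-\la_1\vv^\beta/2}$. Then \eqref{interp} gives
\[
|\pa_x^\alpha u(t_1)|\leq C\eps^{1/4}e^{-c_0\vv^\beta},\qquad|\alpha|\leq2.
\]
With $f=(f_1+f_2)/2$ we have $\CT u=B(f,u)+B(u,f)$. Apply Lemma \ref{lem.lin} on $[t_1,T]$, with $p=\beta$ and $\la$ small. For $t_1\leq t\leq T$, the $L^2$ norm of $u(t)$ on any unit ball of $\R^6$ is then at most $C\eps^{1/4}$. By \eqref{lip}, $|u|\leq C\eps^{1/16}$ on $[t_1,T]\times\R^6$. It remains to apply Lemma \ref{lem.two} to $u(\cdot,x,v)$, with $I=[t_0,T]$ and $J=[t_1,T]$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm.max}.} By \eqref{dil} with $n=0$, Lemma \ref{lem.comp} and \eqref{interp}, the solution $f$ is admissible on $[0,T]$ with $p=2$. In place of \eqref{change} we now take
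\[
F=f(e^\eps t,x,e^{-\eps}v).
\]
The computation in Step 1 above gives $\CT F=e^{-(\ga+2)\eps}Q(F,F)$, which has no drift term. The Taylor coefficients of $F$ are $g_n=\mathcal S^nf/n!$, where $\mathcal S=t\pa_t-v\cdot\na_v$. If the parameter in the weight is small, \eqref{dil} gives $\|g_n(0)\|_H\leq C^n$ for $n\geq1$. Lemma \ref{lem.series} with $p=2$ and the Sobolev embedding in $x$ now yield
\begin{equation}\label{S}
\sup_{0\leq t\leq T}\ \sup_x\,|\mathcal S^nf(t,x,\cdot)|_H\leq C^{n+1}n!.
\end{equation}

Fix $x$, and set $G(\eps)=f(e^\eps T,x,e^{-\eps}\,\cdot\,)$ for $\eps\leq0$. Then
\[
\pa_\eps^nG(\eps)=(\mathcal S^nf)(e^\eps T,x,e^{-\eps}\,\cdot\,).
\]
By \eqref{S}, $G$ is analytic on $(-\infty,0]$ with values in every polynomially weighted $L^2_v$ space. If $\psi$ is a homogeneous polynomial of degree $d$, then
\[
\int\psi(v)f(e^\eps T,x,v)\,dv=e^{-(d+3)\eps}\int\psi\,G(\eps)\,dv.
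\]
This proves the analyticity of the moments. By \eqref{jets}, all derivatives of $G$ at $\eps=0$ are determined by $f(T)$. Hence $f(T)$ determines $G$, and with it $f$ on $[0,T]$. \qed

\section{Optimality of the exponent}\label{sec5}

The example consists of a sequence of faint fast beams. We show that the arrival of each beam at a distant point is too abrupt to be compatible with \eqref{fail}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm.sharp}.} Fix $r\in(q,\beta)$ and a nonzero smooth function $\vartheta\geq0$ supported in the ball $B_{1/2}\subset\R^3$. With $\mathbf e=(1,0,0)$, put
\[
f_0(x,v)=\vartheta(v)+\sum_{V\in\{2,4,8,\dots\}}e^{-V^r}\vartheta(x)\,\vartheta(v-V\mathbf e).
\]
Every derivative of $f_0$ is $O(e^{-\vv^q})$. The result of \cite{HST} quoted in the introduction gives a classical solution $f$ on some $[0,T]$.

Suppose that \eqref{fail} holds on $I=[t_0,t_2]$. Fix $t_1\in(t_0,t_2)$, and then $\de\in(0,1/2]$ so small that
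\[
d:=t_2-\de-(1+\de)(1+2\de)t_1>0.
\]
Below, $V$ is a large power of $2$, and constants do not depend on $V$.

\medskip
\noindent{\bf Step 1.} Apply Lemma \ref{lem.fast} between the times $0$ and $t_2$, with $(x_0,v_0)=(0,V\mathbf e)$. We obtain a point $(x^V,v^V)$ such that
\begin{equation}\label{low}
x_1^V\geq(t_2-\de)V,\qquad \frac V2\leq|v^V|\leq(1+\de)V,\qquad f(t_2,x^V,v^V)\geq c_0V^{-6}e^{-V^r}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We claim that
\begin{equation}\label{up}
f(t,x^V,v^V)\leq Ce^{-c_0V^\beta}\quad\text{for }0\leq t\leq t_1.
\end{equation}
Assume $\de V\geq1$, and let $h(v)=(|v|^4+\de^4V^4)^{1/4}$. Then
\[
\max\{|v|,\de V\}\leq h\leq|v|+\de V,\qquad\na h=\frac{|v|^2v}{h^3},\qquad|\na^2h|\leq\frac{C|v|^2}{h^3}.
\]
Since $\vv\leq2h$ and $-3\leq\ga<0$, the bounds \eqref{coef} give
\[
a\na h\cdot\na h\leq C\vv^{\ga+6}h^{-6}\leq CV^\ga,\qquad|a:\na^2h|\leq C\vv^{\ga+4}h^{-3}\leq CV^\ga h.
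\]
Put $K=\eta V^{1-\ga}$ and
\[
W_V=\|f_0\|_{L^\infty}\exp\big\{K\big(1-x_1+(1+\de)\,t\,h(v)\big)\big\}.
\]
Since $v_1\leq h$, for large $V$ we have
\[
W_V^{-1}\CP W_V\geq Kh(\de-CV^\ga)-CK^2V^\ga-C\geq\eta V^\beta\Big(\frac{\de^2}2-C\eta\Big)-C.
\]
Fix $\eta>0$ small. Then $\CP W_V\geq0$ for all large $V$.

All the beams in $f_0$ are supported in $\{x_1\leq1\}$, so $W_V(0)$ dominates their sum. Let $W_0$ be a multiple of the function in Lemma \ref{lem.comp}(ii), with $p=\beta$ and initial time $0$, such that $W_0(0)\geq\vartheta(v)$. By Lemma \ref{lem.comp}(i), $f\leq W_0+W_V$.

At $(t,x^V,v^V)$ with $t\leq t_1$, the bounds in \eqref{low} give $W_0\leq Ce^{-c_0V^\beta}$ and $h\leq(1+2\de)V$. The exponent in $W_V$ is therefore at most $K(1-dV)\leq-\eta dV^\beta/2$. This proves \eqref{up}.

\medskip
\noindent{\bf Step 3.} Apply Lemma \ref{lem.two} to $f(\cdot,x^V,v^V)$ with $J=[t_0,t_1]$. By \eqref{fail}, the constants $C$ and $\theta$ of that lemma do not depend on $V$. From \eqref{low} and \eqref{up} we get
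\[
V^{-6}e^{-V^r}\leq Ce^{-c_0\theta V^\beta}.
\]
Since $r<\beta$, this is false for large $V$. \qed

\end{document}
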